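\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Uniform Priors on Convex Sets Beyond Squared Error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Suppose that the mean $\theta$ of a normal vector $X$ lies in a known convex set. Hartigan (2004) proved that the Bayes estimator for the uniform prior on that set dominates $X$ under squared error. We determine how far this theorem extends to losses $\rho(\|d-\theta\|^2)$. There are two possible extensions, since one may keep Hartigan's estimator, which is the posterior mean, or replace it by the Bayes estimator for the new loss. The posterior mean is at least as good as $X$, for all convex sets, dimensions and noise levels, if and only if $\rho$ is nondecreasing and convex. Among smooth increasing losses, the loss-specific Bayes estimator has this property if and only if $\rho$ is affine, and two linear inequality constraints suffice for a counterexample. In particular, under the loss $\|d-\theta\|^p$, the first extension holds exactly when $p\geq2$ and the second exactly when $p=2$. The positive result is a special case of a chi-squared comparison that holds for every bounded log-concave prior.
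\end{abstract}

\section{Introduction}

The results of Katz (1961), Gatsonis, MacGibbon and Strawderman (1987) and Hartigan (2004) give a frequentist justification for a common way of imposing inequality restrictions: truncate a flat prior to the feasible set and report the posterior mean. Katz treats a half-line, Gatsonis et al.\ treat an interval, and Hartigan treats every convex set in every dimension. The setting of Hartigan's theorem has three components.

\smallskip
\noindent(i) An unrestricted estimator $X\sim N(\theta,\sigma^2I_n)$, with $\sigma$ known.

\noindent(ii) A closed convex set $K\subset\R^n$ with non-empty interior, which contains $\theta$ and carries the uniform, possibly improper, prior.

\noindent(iii) The squared error loss $\|d-\theta\|^2$.
\smallskip

\noindent The conclusion is that the risk of the Bayes estimator is nowhere larger on $K$ than the risk of $X$. The projection of $X$ onto $K$ has the same property for a simple reason: it is closer to $\theta$ in every sample. The posterior mean can move away from $\theta$, and its advantage appears only on average. It is therefore not clear that the advantage survives a change in (iii).

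In one dimension, the loss matters little. Farrell (1964) and Marchand and Strawderman (2005) extend Katz's result on the half-line to broad classes of convex and bowl-shaped losses. In higher dimensions, Kubokawa, Marchand and Strawderman (2015) reduce certain concave losses to squared error in a modified model. This yields dominating estimators, but these are not the Bayes estimators of the original model. To our knowledge, it has remained open for which losses Hartigan's multivariate theorem holds. Marchand and Strawderman (2004) review the area.

We answer this question for losses $\rho(\|d-\theta\|^2)$. Once the loss is not quadratic, the posterior mean and the Bayes estimator differ, and each must be examined.

Our first contribution concerns the posterior mean. We prove that its squared error, divided by $\sigma^2$, is smaller than a $\chi^2_n$ variable in the increasing convex order. A single estimator thus dominates $X$ under all nondecreasing convex $\rho$ at once. We also prove that no other continuous loss of polynomial growth can be added to this class. The comparison extends to any bounded log-concave prior density $\pi$, with $n+\log\{\sup\pi/\pi(\theta)\}$ degrees of freedom in place of $n$.

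Our second contribution concerns the Bayes estimator for the loss at hand, which is the estimator in the one-dimensional results above. Here Hartigan's theorem fails for every smooth increasing loss other than squared error. The failure occurs in high dimension, on the intersection of two half-spaces that meet at nearly a right angle. Hence, under a loss such as $\|d-\theta\|^4$, the posterior mean always dominates $X$, while the estimator that is optimal a posteriori need not do so.

Section two describes the posterior and gives the identities on which both contributions rest. Section three states the dominance results, Section four applies them to linear regression, and Section five concludes. The appendix contains the proofs.

\section{Convex Restrictions on a Normal Mean}

We observe $X\sim N(\theta,\sigma^2I_n)$. For $\rho:[0,\infty)\to[0,\infty)$, the risk of an estimator $d$ is
\[
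R_\rho(\theta,d)=\E_\theta\,\rho(\|d(X)-\theta\|^2).
\]
The risk of $X$ is the constant $\E\rho(\sigma^2\chi^2_n)$. Throughout, $Z$ is a standard normal vector, $\phi$ is its density, and $\Phi$ is the univariate normal distribution function. For real $\nu>0$, the variable $\chi^2_\nu$ has density $f_\nu(u)\propto u^{\nu/2-1}e^{-u/2}$ and distribution function $F_\nu$. All constraint sets are closed and convex, with non-empty interior.

\medskip
\noindent\textbf{Assumption A0:} The prior density $\pi:\R^n\to[0,\infty)$ is bounded, log-concave, and positive on a non-empty open set. It need not be integrable.
\medskip

The posterior density at $z$, given $X=x$, is proportional to $\pi(z)\phi((x-z)/\sigma)$. We write $\E^x$ for expectation under it, and $\delta(x)=\E^xz$ for the posterior mean. When $\pi(\theta)>0$, set
\[
\nu=\nu(\theta)=n+\log\frac{\sup\pi}{\pi(\theta)}.
\]
Hartigan's setting is $\pi=\mathbf 1_K$. We then write $\delta_K$ for the posterior mean, and $\nu(\theta)=n$ for every $\theta\in K$.

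\subsection{An Identity for the Squared Error}

Rescaling leaves $\nu$ unchanged, so we take $\sigma=1$ in the rest of this section. Define
\begin{gather*}
C(x)=\E^x\big[(z-\delta)(z-\delta)'\big],\qquad
\kappa(x)=\E^x\big[\|z-\delta\|^2(z-\delta)\big],\\
U(x)=\|\delta(x)-\theta\|^2,\qquad
s(x)=\nu+\ip{x-\theta}{\delta(x)-\theta}-U(x)-\tr C(x).
\end{gather*}

\medskip
\noindent\textbf{Lemma 1:} Under Assumption \textbf{A0}, let $\pi(\theta)>0$.

\noindent(i) The map $\delta$ is smooth, its Jacobian is $C$, and $\nabla\tr C=\operatorname{div}C=\kappa$. Moreover, $0\preceq C\preceq I_n$, and for each $q\geq1$, $\E^x\|z-\delta\|^q$ is bounded by a constant that depends only on $n$ and $q$.

\noindent(ii) $s(x)\geq0$ for all $x$.

\noindent(iii) If $\pi=\mathbf 1_K$ and $K-\theta$ is a cone, then $s\equiv0$.\hfill$\square$
\medskip

For the uniform prior, part (ii) is essentially the boundary inequality in Hartigan's proof. Related inequalities for log-concave posteriors appear in Dalalyan, Grappin and Paris (2018). Averaging (ii) over $X$ and using the identity of Stein (1981) gives $\E_\theta U\leq\nu$. To learn about the whole distribution of $U$, we average with a weight that depends on $U$ itself.

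\medskip
\noindent\textbf{Proposition 1:} Under Assumption \textbf{A0}, let $\pi(\theta)>0$. If $g\in C^1[0,\infty)$ and $g,g'$ have polynomial growth, then
\begin{equation}\label{stein}
\E_\theta\big[(U-\nu)g(U)-2Ug'(U)\big]
=-\E_\theta\big[s\,g(U)\big]-2\E_\theta\big[g'(U)(\delta-\theta)'(I_n-C)(\delta-\theta)\big].
\end{equation}
\hfill$\square$
\medskip

The left side of \eqref{stein} would vanish if $U$ were $\chi^2_\nu$. By Lemma 1, both terms on the right are nonpositive when $g$ is nonnegative and nondecreasing. The second term, which involves the posterior covariance, is absent in the case $g\equiv1$ that corresponds to squared error.

\subsection{The Vertex of a Cone}

At the vertex of a cone, Hartigan's inequality is an equality, so a small change of loss can decide the comparison with $X$. We need the following exact moments there.

\medskip
\noindent\textbf{Proposition 2:} Let $K_0\subset\R^m$ be a cone, $\pi=\mathbf 1_{K_0}$ and $\theta=0$. With all functions evaluated at $Z$,
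\[
\E U=m,\qquad \Var U=m+\E\tr C^2,\qquad \E\ip{\delta}{\kappa}=\E\tr C-\E\tr C^2.
\]
\hfill$\square$

\section{Dominance Under General Losses}

\subsection{The Posterior Mean}

We return to a general $\sigma>0$ and state the main positive result.

\medskip
\noindent\textbf{Theorem 1:} Under Assumption \textbf{A0}, for every $\theta$ with $\pi(\theta)>0$ and every nondecreasing convex $\rho$,
\[
R_\rho(\theta,\delta)\leq\E\rho\big(\sigma^2\chi^2_{\nu(\theta)}\big).
\]
In particular, $R_\rho(\theta,\delta_K)\leq R_\rho(\theta,X)$ for all $\theta\in K$. If $K\neq\R^n$, $\rho$ is not constant and $R_\rho(\theta,X)<\infty$, this last inequality is strict throughout the interior of $K$.\hfill$\square$
\medskip

The proof inserts in \eqref{stein} the solution of the Stein equation for the gamma law (Luk, 1994). Deriving distributional bounds from a one-sided Stein relation is an established technique; see, e.g., Nourdin and Viens (2009). Another choice of $g$ controls the tail.

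\medskip
\noindent\textbf{Proposition 3:} Under Assumption \textbf{A0}, if $\pi(\theta)>0$ and $t>\nu$, then
\[
P_\theta\big(\|\delta(X)-\theta\|^2\geq\sigma^2t\big)\leq\frac{2tf_\nu(t)}{t-\nu}.
\]
\hfill$\square$
\medskip

As $t\to\infty$, the ratio of this bound to $P(\chi^2_\nu\geq t)$ tends to one. One might then hope for dominance under all nondecreasing losses, which is the universal domination of Hwang (1985). The next result rules this out and shows that the class in Theorem 1 is exact.

\medskip
\noindent\textbf{Theorem 2:} Let $\rho$ be continuous with polynomial growth. Then $R_\rho(\theta,\delta_K)\leq R_\rho(\theta,X)$ for all $n$, $\sigma$, $K$ and $\theta\in K$ if and only if $\rho$ is nondecreasing and convex.\hfill$\square$

\subsection{The Loss-Specific Bayes Estimator}

For the uniform prior on $K$, let $\delta_K^\rho$ denote any measurable choice of
\[
\delta_K^\rho(x)\in\arg\min_{d\in\R^n}\E^x\rho(\|d-z\|^2).
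\]
We study it under the following conditions.

\medskip
\noindent\textbf{Assumption A1:} The function $\rho$ is continuous on $[0,\infty)$ and three times continuously differentiable on $(0,\infty)$. For some $a,c>0$, $|\rho^{(k)}(t)|\leq c(t^a+t^{-a})$ for all $t>0$ and $k=0,1,2,3$.

\medskip
\noindent\textbf{Assumption A2:} $\rho'(t)>0$ for all $t>0$.
\medskip

Convexity is not required. The assumptions cover $\rho(t)=t^{p/2}$ for every $p>0$, as well as $\log(1+t)$ and the bounded loss $1-e^{-t}$.

Our construction appends many unrestricted coordinates to a fixed cone. Their total squared error concentrates near a value $t$ that we are free to choose. In the restricted coordinates, the loss then acts like squared error plus a small quartic term with the sign of $\rho''(t)$. For a cone $K_0\subset\R^m$, with $C$ as in Proposition 2, the effect of this term is governed by
\[
\mathcal D(K_0)=\E\tr\big[(I_m-C(Z))(3C(Z)-I_m)\big].
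\]

\medskip
\noindent\textbf{Proposition 4:} Fix a cone $K_0\subset\R^m$ and $t>0$. Let $K=K_0\times\R^N$ and $\sigma^2=t/N$, and let $N\to\infty$.

\noindent(i) Under Assumption \textbf{A1},
\[
N^2\big[R_\rho(0,\delta_K)-R_\rho(0,X)\big]\to\tfrac12t^2\rho''(t)\,\big(\E\tr C(Z)^2-m\big).
\]
\noindent(ii) Under Assumptions \textbf{A1}--\textbf{A2}, $\delta_K^\rho$ exists for large $N$, and for every choice of it,
\[
N^2\big[R_\rho(0,\delta_K^\rho)-R_\rho(0,X)\big]\to\tfrac12t^2\rho''(t)\,\mathcal D(K_0).
\]
\hfill$\square$
\medskip

The geometric factor in (i) is never positive, in agreement with Theorem 1. The factor in (ii) takes both signs, already in the plane. For $|r|<1$, choose unit vectors $e_1,e_2\in\R^2$ with $\ip{e_1}{e_2}=r$, and define the wedge
\[
W_r=\{z\in\R^2:\ip{e_1}{z}\geq0,\ \ip{e_2}{z}\geq0\}.
\]
It is acute for $r<0$, a quadrant for $r=0$, and obtuse for $r>0$.

\medskip
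\noindent\textbf{Proposition 5:} Let $v=\phi/\Phi$ and $h=-v'$ on $\R$. Then $\mathcal D(W_0)=0$ and
\[
\frac{d}{dr}\mathcal D(W_r)\Big|_{r=0}=2\,\E[v(Z)]\;\E\big[v(Z)(1-2h(Z))^2\big]>0.
\]
Thus there is $r_0>0$ such that $\mathcal D(W_r)$ has the sign of $r$ whenever $0<|r|<r_0$.\hfill$\square$
\medskip

Any curvature in $\rho$ can therefore be turned against the Bayes estimator.

\medskip
\noindent\textbf{Theorem 3:} Under Assumptions \textbf{A1}--\textbf{A2}, $R_\rho(\theta,\delta^\rho_K)\leq R_\rho(\theta,X)$ for all $n$, $\sigma$, $K$ and $\theta\in K$ if and only if $\rho$ is affine. More precisely, suppose that $r\rho''(t)>0$ and $|r|<r_0$. For all large $N$, with $K=W_r\times\R^N$ and $\sigma^2=t/N$,
\[
R_\rho(\theta,\delta^\rho_K)>R_\rho(\theta,X)
\]
for all $\theta\in K$ in a neighborhood of the origin. In particular, $\delta_K^\rho$ is not minimax.\hfill$\square$
\medskip

With a single linear inequality, the problem reduces to the half-line, which is the setting of the positive results cited in the introduction. Theorem 3 shows that these results do not survive a second inequality.

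\section{Illustrative Examples}

Consider the regression $y=D\beta+\sigma\varepsilon$, with $\varepsilon$ standard normal, $\sigma$ known, and $D$ of full column rank $n$. Let $\hat\beta$ be the least squares estimator. The model of Section two applies to $X=(D'D)^{1/2}\hat\beta$ and $\theta=(D'D)^{1/2}\beta$, and the squared error of an estimator $b$ becomes $\|D(b-\beta)\|^2$.

\subsection{Inequality-Constrained Regression}

Let $\bar\beta$ be the posterior mean under a flat prior on a convex set, as in Geweke (1986). Sign, ordering and curvature restrictions are all of this type. For every feasible $\beta$, every integer $k\geq1$ and $0\leq\lambda<1/2$, Theorem 1 gives
\[
\E\|D(\bar\beta-\beta)\|^{2k}\leq\sigma^{2k}\,n(n+2)\cdots(n+2k-2),\qquad
\E\,e^{\lambda\|D(\bar\beta-\beta)\|^2/\sigma^2}\leq(1-2\lambda)^{-n/2}.
\]
The right sides are the exact values for least squares. Under the Laplace prior $\exp(-\tau\|\beta\|_1)$, the same bounds hold with $n+\tau\|\beta\|_1$ in place of $n$.

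\subsection{Two Sign Restrictions and Power Losses}

Suppose that the only restrictions are $\beta_1\geq0$ and $\beta_2\geq0$. Up to a rotation, $K=W_r\times\R^{n-2}$, where $r$ is the correlation between $\hat\beta_1$ and $\hat\beta_2$. Take the loss $\|D(b-\beta)\|^p$. Since $K$ is a cone and the loss is homogeneous, the comparison does not depend on $\sigma$.

If $p>2$, $r$ is small and positive, and $n$ is large, the Bayes estimator for this loss is worse than least squares at $\beta=0$, although the posterior mean dominates least squares. If $p<2$, $r$ is small and negative, and $n$ is large, Proposition 4 shows that both estimators are worse than least squares at $\beta=0$.

\section{Conclusion}

Away from squared error, Hartigan's theorem is a property of the posterior mean. That estimator improves on the unrestricted one exactly under the nondecreasing convex functions of squared error. Adapting the estimator to any other smooth increasing loss forfeits the guarantee. These characterizations concern statements that hold in all dimensions and at all noise levels; we have not determined the smallest dimension in which a given loss fails.

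\appendix
\section{Proofs of Main Results}

\begin{proof}[Proof of Lemma 1]
Translate so that $\theta=0$.

(i) The posteriors form an exponential family with cumulant function
\[
\Lambda(x)=\log\int e^{\ip{x}{z}-\|z\|^2/2}\pi(z)\,dz,
\]
which is finite and smooth on $\R^n$. Hence $\delta=\nabla\Lambda$ and $C=\nabla^2\Lambda$, and the third derivatives of $\Lambda$ are the third central moments. This gives $\nabla\tr C=\operatorname{div}C=\kappa$. Theorem 5.1 of Brascamp and Lieb (1976) states that, under a probability density equal to $\phi$ times a log-concave function, the absolute central moments of order $q\geq1$ of any linear functional are at most their values under $\phi$. Each posterior has this form, and the remaining claims follow.

(ii) Let $0<\lambda\leq1$. By log-concavity,
\[
\pi(\lambda z)\geq\pi(z)^\lambda\pi(0)^{1-\lambda}\geq\pi(z)e^{-(1-\lambda)(\nu-n)}.
\]
Therefore
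\[
M(\lambda):=\lambda^ne^{-(1-\lambda)(\nu-n)}\int\pi(z)\phi(x-\lambda z)\,dz
\leq\lambda^n\int\pi(\lambda z)\phi(x-\lambda z)\,dz=M(1).
\]
Since $\pi$ is bounded, we may differentiate under the integral. This gives
\[
0\leq M'(1)/M(1)=\nu+\E^x\ip{x-z}{z}=\nu+\ip{x}{\delta}-\|\delta\|^2-\tr C=s(x).
\]

(iii) Here $\nu=n$ and $\pi(\lambda z)=\pi(z)$, so $M$ is constant.
\end{proof}

\begin{proof}[Proof of Proposition 1]
Take $\theta=0$, so that $X=Z$. By Lemma 1(i), $\delta$ is Lipschitz. The vector field $V=g(U)\delta$ and its first derivatives therefore have polynomial growth, and Gaussian integration by parts gives $\E\ip{Z}{V}=\E\operatorname{div}V$. Since $\nabla U=2C\delta$, this reads
\[
\E\big[g(U)(\ip{Z}{\delta}-\tr C)\big]=2\E\big[g'(U)\,\delta'C\delta\big].
\]
Substitute $\ip{Z}{\delta}-\tr C=U-\nu+s$, and subtract $2\E[Ug'(U)]$ from both sides.
\end{proof}

\begin{proof}[Proof of Proposition 2]
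By Lemma 1(iii), $s\equiv0$. Taking $g(u)=1$ and then $g(u)=u$ in \eqref{stein} gives
\[
\E U=m,\qquad\Var U=2\E[\delta'C\delta].
\]
Differentiating the identity $s\equiv0$ gives
\begin{equation}\label{grad}
2C\delta+\kappa=\delta+Cx.
\end{equation}
Write $A=\E\ip{\delta}{\kappa}$. The functions $C$ and $\kappa$ are bounded, so we may integrate by parts with the fields $\delta$, $C\delta$ and $Cx$:
\[
\E\ip{Z}{\delta}=\E\tr C,\qquad
\E\ip{Z}{C\delta}=A+\E\tr C^2,\qquad
\E\ip{Z}{CZ}=\E\ip{Z}{\kappa}+\E\tr C.
\]
Take the inner product of \eqref{grad} with $x$, and average over $x=Z$. This gives $2(A+\E\tr C^2)=2\E\tr C$, which is the formula for $A$. The inner product with $\delta$ gives
\[
2\E[\delta'C\delta]+A=m+A+\E\tr C^2,
\]
which is the formula for $\Var U$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Rescale so that $\sigma=1$, and write $f=f_\nu$ and $F=F_\nu$. We have $(2uf(u))'=(\nu-u)f(u)$. Hence, for differentiable $G$, the function $g(u)=G(u)/(2uf(u))$ satisfies
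\begin{equation}\label{ode}
(u-\nu)g(u)-2ug'(u)=-G'(u)/f(u).
\end{equation}
A change of variables gives
\begin{align*}
g_-(u)&:=\frac{F(u)}{2uf(u)}=\frac12\int_0^1y^{\nu/2-1}e^{u(1-y)/2}\,dy,\\
g_+(u)&:=\frac{1-F(u)}{2uf(u)}=\frac12\int_1^\infty y^{\nu/2-1}e^{-u(y-1)/2}\,dy.
\end{align*}
Thus $g_-$ is smooth, positive and increasing on $[0,\infty)$, and $g_+$ is positive, decreasing and convex on $(0,\infty)$.

Fix $t>0$. Let $b_t=\E(\chi^2_\nu-t)_+>0$, and let $g_t$ be the function $g$ associated with
\[
G(u)=\int_u^\infty\big[(y-t)_+-b_t\big]f(y)\,dy.
\]
Since $G(0)=0$ and $\int_u^\infty(y-\nu)f(y)\,dy=2uf(u)$,
\[
g_t(u)=\begin{cases}
b_t\,g_-(u),&u\leq t,\\
1-(t+b_t-\nu)\,g_+(u),&u\geq t.
\end{cases}
\]
Here $t+b_t-\nu=\E(t-\chi^2_\nu)_+\geq0$. Therefore $g_t$ is positive and nondecreasing. It is continuously differentiable, including at $t$ because $G$ is, and both $g_t$ and $g_t'$ are bounded. For $t=0$, set $g_0\equiv1$ and $b_0=\nu$. By \eqref{ode}, for every $t\geq0$,
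\[
(u-\nu)g_t(u)-2ug_t'(u)=(u-t)_+-b_t.
\]
Proposition 1 and Lemma 1 now give
\begin{equation}\label{hinge}
\E_\theta(U-t)_+-\E(\chi^2_\nu-t)_+\leq-\E_\theta\big[s\,g_t(U)\big]\leq0.
\end{equation}
Every nondecreasing convex $\rho$ has the form $\rho(u)=\rho(0)+\int_{[0,\infty)}(u-t)_+\,\mu(dt)$ for a nonnegative measure $\mu$. The asserted inequality follows from \eqref{hinge} and Tonelli's theorem.

For strictness, let $\pi=\mathbf 1_K$, and suppose that $K$ contains the closed ball of radius $\epsilon>0$ around $\theta$. For any $\theta_1\in K$, Lemma 1(ii) applied at $\theta_1$ gives
\[
0\leq n+\E^x\ip{x-z}{z-\theta_1}=s(x)-\ip{x-\delta(x)}{\theta_1-\theta}.
\]
Hence $s(x)\geq\epsilon\|x-\delta(x)\|$. Since $\delta(x)\in K$, we have $s>0$ on the non-empty open set $\R^n\setminus K$. The left side of \eqref{hinge} is then negative for every $t$. Finally, $\mu\neq0$ when $\rho$ is not constant.
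\end{proof}

\begin{proof}[Proof of Proposition 3]
We keep the notation of the preceding proof. Apply \eqref{stein} to the functions $g_-(0)+\int_0^ug_-'(y)\zeta_j(y)\,dy$, where $\zeta_j$ is continuous, nonnegative and increases to $\mathbf 1_{[0,t)}$. Letting $j\to\infty$ gives
\[
\E_\theta\big[(U-\nu)g_-(U\wedge t)-2Ug_-'(U)\mathbf 1_{\{U<t\}}\big]\leq0.
\]
By \eqref{ode} with $G=F$, the integrand equals $-1$ on $\{U<t\}$. On $\{U\geq t\}$, it is at least $(t-\nu)g_-(t)$. Therefore
\[
P_\theta(U\geq t)\leq\frac1{1+(t-\nu)g_-(t)}=\frac{2tf(t)}{2tf(t)+(t-\nu)F(t)}.
\]
The last denominator is at least $t-\nu$, because $2tf(t)=\int_t^\infty(y-\nu)f(y)\,dy\geq(t-\nu)(1-F(t))$.
\end{proof}

We prove Proposition 4 next, since the proof of Theorem 2 uses it.

\begin{proof}[Proof of Proposition 4]
Define $\psi_N(u)=\E\rho(\sigma^2(u+\chi^2_N))$ for $u\geq0$. The variable $\sigma^2\chi_N^2$ converges to $t$ in probability, and its positive and negative moments of any fixed order are bounded for large $N$. By Assumption \textbf{A1}, we may therefore differentiate $\psi_N$ three times under the expectation, and
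\begin{equation}\label{psi}
N^k\psi_N^{(k)}(0)\to t^k\rho^{(k)}(t)\quad(k=1,2),\qquad
|\psi_N'''(u)|\leq c_1N^{-3}(1+u)^a,
\end{equation}
with $c_1$ independent of $N$ and $u$.

Write $X=\sigma(x,\tilde x)$, with $x\in\R^m$ and $\tilde x\in\R^N$. Under the posterior, the parameter is $\sigma(z,\tilde z)$, where $z$ and $\tilde z$ are independent, $\tilde z\sim N(\tilde x,I_N)$, and $z$ follows the unit-noise posterior for $K_0$. In this proof, $\delta,C,\kappa$ and $U=\|\delta\|^2$ refer to this last posterior.

(i) We have $\delta_K(X)=\sigma(\delta(x),\tilde x)$. Hence $R_\rho(0,\delta_K)=\E\psi_N(U)$ and $R_\rho(0,X)=\E\psi_N(\chi^2_m)$. Both $U$ and $\chi_m^2$ have mean $m$ and finite moments of all orders. By Taylor's theorem and \eqref{psi}, the difference of the risks is
\[
\tfrac12\psi_N''(0)(\Var U-2m)+O(N^{-3}).
\]
Now apply Proposition 2.

(ii) The posterior expected loss of the action $\sigma(d,\tilde d)$ is the expectation of
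\[
\rho\big(\sigma^2\|d-z\|^2+\sigma^2\|\tilde d-\tilde z\|^2\big).
\]
The variable $\|\tilde d-\tilde z\|^2$ is noncentral chi-squared, and it is strictly stochastically increasing in $\|\tilde d-\tilde x\|$. Since $\rho$ is strictly increasing, the unique optimal choice is $\tilde d=\tilde x$, whatever the value of $d$.

For large $N$, $\psi_N'(0)>0$. Set
\[
\ell_N(u)=\frac{\psi_N(u)-\psi_N(0)}{\psi_N'(0)},\qquad
\epsilon_N=\frac{\psi_N''(0)}{2\psi_N'(0)}=O(N^{-1}).
\]
The function $\ell_N$ is nonnegative and increasing. By \eqref{psi},
\begin{equation}\label{ell}
\begin{aligned}
\ell_N(u)&=u+\epsilon_Nu^2+O\big(N^{-2}(1+u)^{a+3}\big),\\
\ell_N'(u)&=1+2\epsilon_Nu+O\big(N^{-2}(1+u)^{a+2}\big).
\end{aligned}
\end{equation}
Put $w=z-\delta(x)$ and $b=d-\delta(x)$. It remains to minimize $J(b)=\E^x\ell_N(\|b-w\|^2)$. By Lemma 1(i), the moments of $w$ are bounded uniformly in $x$, so the following estimates for $J$ and $b$ are uniform in $x$.

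For large $N$, $J(0)\leq m+1$. By Markov's inequality, $\|w\|^2\leq2m$ with posterior probability at least $1/2$. If $\|b\|\geq3\sqrt{2m}$, it follows that $J(b)\geq\frac12\ell_N(8m)$, and this lower bound tends to $4m>m+1$. Since $J$ is continuous, minimizers exist for large $N$, and all of them lie in the ball of radius $3\sqrt{2m}$. Joint continuity in $(x,b)$ allows a measurable choice.

Any minimizer satisfies $\E^x[\ell_N'(\|b-w\|^2)(b-w)]=0$. By \eqref{ell} and $\E^xw=0$,
\[
b+2\epsilon_N\E^x\big[\|b-w\|^2(b-w)\big]=O(N^{-2}).
\]
This first gives $b=O(N^{-1})$, and then $b=2\epsilon_N\kappa(x)+O(N^{-2})$. Since $\kappa$ is bounded and $\delta$ is Lipschitz, a second use of \eq{}ref{ell} gives
\begin{align*}
\frac{R_\rho(0,\delta_K^\rho)-R_\rho(0,X)}{\psi_N'(0)}
&=\E\ell_N(\|\delta+b\|^2)-\E\ell_N(\chi^2_m)\\
&=\E U-m+\epsilon_N\big(4\E\ip{\delta}{\kappa}+\E U^2-m^2-2m\big)+O(N^{-2}).
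\end{align*}
By Proposition 2, $\E U=m$, and the expression in parentheses equals
\[
4\E\tr C-3\E\tr C^2-m=\mathcal D(K_0).
\]
The difference of the risks is therefore $\frac12\psi_N''(0)\mathcal D(K_0)+O(N^{-3})$, and \eqref{psi} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Sufficiency is part of Theorem 1. Suppose, conversely, that the risk inequality always holds.

Take $K=[-\epsilon,\epsilon]^j\times\R^N$ and $\theta=0$, and let $\epsilon\to0$. Dominated convergence gives $\E\rho(\sigma^2\chi^2_N)\leq\E\rho(\sigma^2\chi^2_{N+j})$. Given $0<t_1<t_2$, choose $\sigma^2=t_1/N$ and $j=\lceil N(t_2-t_1)/t_1\rceil$. As $N\to\infty$, we obtain $\rho(t_1)\leq\rho(t_2)$. Thus $\rho$ is nondecreasing.

Next, let $\eta$ be a smooth probability density with compact support in $(0,\infty)$, and set $\rho_\eta(t)=\int\rho(yt)\eta(y)\,dy$. For $t>0$, we also have $\rho_\eta(t)=t^{-1}\int\rho(u)\eta(u/t)\,du$. Differentiating this formula shows that $\rho_\eta$ satisfies Assumption \textbf{A1}.

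Take $K=[0,\infty)\times\R^N$ and $\theta=0$. The law of $\delta_K(X)/\sigma$ does not depend on $\sigma$. Averaging the risk inequality for $\rho$ over noise levels therefore gives the same inequality for $\rho_\eta$. By Proposition 4(i),
\[
\rho_\eta''(t)\,\big(\E C(Z)^2-1\big)\leq0\qquad\text{for all }t>0.
\]
On the half-line, $C=\delta'$ is continuous and takes values in $[0,1]$. It is not identically one, because $\delta\geq0$. Hence $\E C(Z)^2<1$, and $\rho_\eta$ is convex. Letting $\eta$ concentrate at one shows that $\rho$ is convex.
\end{proof}

\begin{proof}[Proof of Proposition 5]
We begin with two univariate identities. From $v'=-v(v+x)$ we obtain
\begin{equation}\label{vh}
h=v(v+x),\qquad h'+xh=v(1-2h).
\end{equation}
All these functions have polynomial growth, so the rule $\E[Zg(Z)]=\E g'(Z)$ applies to them. First,
\[
\E h-\E v^2=\E[Zv]=-\E h,
\]
so that $\E v^2=2\E h$. Next, by \eqref{vh},
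\[
2\E[h^2-v^2h]=2\E[Zvh]=\E[(vh)'+Zvh]=\E[-h^2+v^2(1-2h)],
\]
so that $3\E h^2=\E v^2$. With $k=2h-3h^2$, we conclude that $\E k=0$. Similarly,
\begin{align*}
2\E h'&=\E[h'+Zh]=\E[v(1-2h)],\\
3\E(h^2)'&=\E[(h^2)'+2Zh^2]=2\E[hv(1-2h)].
\end{align*}
Subtracting gives $\E k'=\E[v(1-2h)^2]$. This is positive, because $v>0$ and $h$ is continuous with $h(0)=2/\pi\neq1/2$.

Now let $L$ have rows $e_1',e_2'$, and put $\Sigma=LL'$ and $y=Lx$. Let $\Phi_r$ and $\phi_r$ be the distribution function and the density of $N(0,\Sigma)$. Then $\int_{W_r}\phi(x-z)\,dz=\Phi_r(y)$. Hence $I_2-C(x)=L'BL$, where $B=-\nabla_y^2\log\Phi_r(y)$. It follows that
\begin{equation}\label{Dr}
\mathcal D(W_r)=\int_{\R^2}\big\{2\tr(B\Sigma)-3\tr[(B\Sigma)^2]\big\}\,\phi_r(y)\,dy.
\end{equation}
At $r=0$, $B=\operatorname{diag}(h(y_1),h(y_2))$, and the expression in braces is $k(y_1)+k(y_2)$. Thus $\mathcal D(W_0)=2\E k=0$.

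We may differentiate \eqref{Dr} under the integral on $|r|\leq1/2$. Indeed,
\[
B=\Sigma^{-1}-\Sigma^{-1}\operatorname{Cov}(\xi)\,\Sigma^{-1},
\]
where $\xi=Lz$ has density proportional to $\phi_r(\xi-y)$ on the fixed positive quadrant. The entries of $B$ and $\partial_rB$ are therefore polynomials, with bounded coefficients, in moments of $\xi-y$ of order at most four. Lemma 1(ii) at $x=\theta=0$ gives $\|\delta(0)\|^2\leq2$, and Lemma 1(i) then bounds these moments by a polynomial in $\|y\|$, uniformly in $r$.

At $r=0$, $\partial_r\phi_r(y)=y_1y_2\phi(y_1)\phi(y_2)$, and its integral against $k(y_1)+k(y_2)$ is zero. The identity $\partial_r\Phi_r=\phi_r$ of Plackett (1954) gives $\partial_r\log\Phi_r=v(y_1)v(y_2)$ at $r=0$. The diagonal entries of $\partial_r(B\Sigma)$ at $r=0$ are then $h'(y_1)v(y_2)$ and $h'(y_2)v(y_1)$. Its off-diagonal entries do not affect the derivative of either trace, because $B\Sigma$ is diagonal at $r=0$. The derivative of the expression in braces is therefore
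\[
k'(y_1)v(y_2)+k'(y_2)v(y_1).
\]
Its expectation is $2\,\E v\;\E k'$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem 3]
If $\rho$ is affine, then $\delta_K^\rho=\delta_K$, and Theorem 1 applies. Otherwise, $\rho''(t)\neq0$ for some $t>0$. Choose $r$ with $|r|<r_0$ and $r\rho''(t)>0$. By Proposition 5, $\rho''(t)\mathcal D(W_r)>0$. Proposition 4(ii) then gives $R_\rho(0,\delta_K^\rho)>R_\rho(0,X)$ for all large $N$.

The proof of that proposition shows that $\delta_K^\rho$ stays within a bounded distance of the Lipschitz map $\delta_K$. Its risk is thus continuous in $\theta$, by dominated convergence, and the strict inequality persists near the origin. Since $X$ has constant risk, $\delta_K^\rho$ is not minimax.
\end{proof}

\end{document}
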